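\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}

\begin{document}

\title[Heat-bath random walks without path counting]
{Heat-bath random walks with Markov bases: a proof without path counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley and Windisch bounded the second largest eigenvalue modulus of
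the heat-bath random walk on a finite set of lattice points with an
augmenting Markov basis. We prove their theorem, with a better
constant, by estimating the entries of a single matrix power. The
argument takes a few lines and needs only linear algebra. Separately,
we show that every Markov basis of a fixed integer matrix gives a
heat-bath random walk whose spectral gap is bounded away from zero on
all fibers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{heat-bath random walk} explores a finite set
$\cF\subset\ZZ^d$ with the help of a finite set of moves
$\cM\subset\ZZ^d$. In each step, it draws a move $m$ and replaces the
current point $u$ by a uniform element of the ray $(u+\ZZ m)\cap\cF$.
This discrete relative of the hit-and-run algorithm appears
in~\cite{DS}, and its speed of convergence was examined by Stanley and
Windisch in~\cite{SW}. Their main theorem~\cite[Theorem~5.8]{SW} bounds
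its spectral gap from below when $\cM$ is an \emph{augmenting} Markov
basis, which means that any point can be reached from any other along
rays without using a move twice (Definition~\ref{d:Augmenting}). They
deduce conditions under which the walk is an expander in fixed
dimension.

The proof in~\cite{SW}, which is the only one we know of, rests on
Sinclair's theorem on canonical paths~\cite{Sinclair}. One selects a
path for every pair of points and bounds the number of selected paths
through a given edge, by enumerating the possible sets of moves, their
orders, and their coefficients. We show that both Sinclair's theorem
and the enumeration can be dropped. An augmenting path from $u$ to $v$
bounds the $(u,v)$-entry of a matrix power from below, no matter how it
overlaps with other paths, and a lower bound on all entries is an upper
bound on the non-trivial eigenvalues (Lemma~\ref{l:Doeblin}). This
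gives the theorem under its original hypotheses, and improves its bound
on the gap by a factor exponential in $|\cM|$ (Theorem~\ref{t:Main}).
The improved bound can be attained (Example~\ref{ex:Sharp}).

Both tools in our proof are standard. Lemma~\ref{l:Doeblin} is a form
of Doeblin's minorization argument (compare the proof
of~\cite[Theorem~4.9]{LPW}), which has been used for continuous
hit-and-run in~\cite{Smith} and for Gibbs samplers on bounded regions
in~\cite{RR}. The passage from uniformly drawn moves to an arbitrary
distribution on the moves is the comparison of selection probabilities
from~\cite[Lemma~3.3]{CLM}, see also~\cite{JRR}. Our observation is
that these two steps, taken in this order, already give the whole
theorem.

The proof of the main theorem consists of Lemma~\ref{l:Doeblin} and the
proof of Theorem~\ref{t:Main}. Section~\ref{s:Fibers} is a supplement
that plays no role in it. There we consider the fibers of a fixed
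integer matrix and shorten the proof of the diameter
bound~\cite[Theorem~3.15]{SW} (Proposition~\ref{p:Diameter}). We then
show that the heat-bath random walk on these fibers is an expander for
every Markov basis, augmenting or not (Theorem~\ref{t:Fibers}). We have
not found this statement in the literature. The expanders
in~\cite{Engstrom} and~\cite{Windisch} are obtained from zig-zag
products and from sets of moves that grow with the fiber, respectively.

\subsection*{Conventions and Notation}
We write $\NN=\{0,1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. A
\emph{positive mass function} on a finite set has positive values that
sum to $1$. The Euclidean norm is denoted by $\|\cdot\|$. Whenever we
speak of a second eigenvalue, the state space has at least two points.
Statements from~\cite{SW} are numbered as in the arXiv version of
May~2016.

\section{Rays and random walks}

We begin with the setting of~\cite{SW}. Let $\cF,\cM\subset\ZZ^d$ be
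finite sets. The \emph{ray} through $u\in\cF$ along $m\in\cM$ is
$\cR_m(u):=(u+\ZZ m)\cap\cF$.

\begin{defn}
The graph $\cF(\cM)$ joins two points of $\cF$ when their difference
lies in $\pm\cM$. If it is connected, then $\cM$ is a \emph{Markov
basis} for $\cF$. The \emph{compressed} graph $\cF^c(\cM)$ joins two
points of $\cF$ when they lie on a common ray along an element of
$\cM$.
\end{defn}

\begin{defn}
For $m\in\cM$ and $u,v\in\cF$, let $\cH_m(u,v):=1/|\cR_m(u)|$ if
$v\in\cR_m(u)$, and $\cH_m(u,v):=0$ otherwise. For a positive mass
function $f$ on $\cM$, the \emph{heat-bath random walk} with uniform
stationary distribution is the matrix
\[
\cH^f_{\cF,\cM}:=\sum_{m\in\cM}f(m)\,\cH_m .
\]
\end{defn}

The rays along a fixed move partition $\cF$. Hence all these matrices
are symmetric and non-negative, with row sums $1$.

A real symmetric matrix $B$ on $\cF$ with constant row sums maps the
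space $W:=\{\varphi\in\RR^\cF:\sum_u\varphi(u)=0\}$ to itself. Let
$\lambda(B)$ be the largest modulus of an eigenvalue of $B$ on $W$. For
a random walk, this is the \emph{second largest eigenvalue modulus}.
Clearly $\lambda(B^a)=\lambda(B)^a$ for integers $a\ge1$. Since
$\lambda(B)$ is the operator norm of $B$ on $W$, we also have
$\lambda(B+B')\le\lambda(B)+\lambda(B')$.

\begin{lemma}\label{l:Doeblin}
Let $B\in\RR^{\cF\times\cF}$ be symmetric, with all row sums equal to
$s$ and all entries at least $\epsilon$. Then
$\lambda(B)\le s-\epsilon|\cF|$.
\end{lemma}
\begin{proof}
Let $B\varphi=\theta\varphi$ with $0\ne\varphi\in W$, and let $u$
maximize $|\varphi(u)|$. Then
\[
|\theta|\,|\varphi(u)|
=\Bigl|\sum_{v\in\cF}(B(u,v)-\epsilon)\,\varphi(v)\Bigr|
\le(s-\epsilon|\cF|)\,|\varphi(u)|.\qedhere
\]
\end{proof}

\section{Augmenting Markov bases}

The hypothesis of the main theorem is the following
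one~\cite[Definition~5.1]{SW}.

\begin{defn}\label{d:Augmenting}
Let $\cM=\{m_1,\dots,m_k\}$. A path $u_0,\dots,u_s$ in $\cF^c(\cM)$ is
an \emph{augmenting path} of length $s$ if there are distinct
$i_1,\dots,i_s\in[k]$ with $u_j-u_{j-1}\in\ZZ m_{i_j}$ for all
$j\in[s]$. A Markov basis $\cM$ for $\cF$ is \emph{augmenting} if such
a path joins any two distinct points of $\cF$. Its \emph{augmentation
length} is the least $a$ such that paths of length at most $a$ suffice.
In particular, $a\le k$.
\end{defn}

The inequality between the outer terms below
is~\cite[Theorem~5.8]{SW}.

\begin{thm}\label{t:Main}
Let $\cF\subset\ZZ^d$ be finite, let $\cM=\{m_1,\dots,m_k\}$ be an
augmenting Markov basis for $\cF$ with augmentation length $a$, and let
$f$ be a positive mass function on $\cM$. Put
$r_i:=\max_{u\in\cF}|\cR_{m_i}(u)|$ and number the moves so that
$r_1\ge\dots\ge r_k$. Then
\[
1-\lambda(\cH^f_{\cF,\cM})
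\ \ge\ \frac{|\cF|\cdot\min(f)}{a\cdot k^{a-1}\cdot r_1\cdots r_a}
\ \ge\ \frac{|\cF|\cdot\min(f)}
{a\cdot a!\cdot3^{a-1}\cdot2^{k}\cdot r_1\cdots r_a}.
\]
\end{thm}
\begin{proof}
Let $S:=\cH_{m_1}+\dots+\cH_{m_k}$ and $u,v\in\cF$. Take an augmenting
path of length at most $a$ from $u$ to $v$ (with no steps if $u=v$).
Since $a\le k$, we can append zero steps along unused moves to obtain
$u=u_0,\dots,u_a=v$ with $u_j\in\cR_{m_{i_j}}(u_{j-1})$ and distinct
$i_1,\dots,i_a$. As $S$ is non-negative,
\[
S^a(u,v)\ge\prod_{j=1}^aS(u_{j-1},u_j)
\ge\frac1{r_{i_1}\cdots r_{i_a}}\ge\frac1{r_1\cdots r_a}.
\]
The row sums of $S^a$ are $k^a$. Thus Lemma~\ref{l:Doeblin}, applied to
$S^a$, shows that $\lambda(S)<k$ and
\begin{equation}\label{eq:Uniform}
\frac{|\cF|}{r_1\cdots r_a}\le k^a-\lambda(S)^a
\le a\,k^{a-1}\,(k-\lambda(S)).
\end{equation}
With $c:=\min(f)$, the matrix $\cH^f_{\cF,\cM}-cS$ is non-negative and
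has row sums $1-ck$. Lemma~\ref{l:Doeblin} with $\epsilon=0$ gives
\begin{equation}\label{eq:Weights}
\lambda(\cH^f_{\cF,\cM})
\le\lambda(\cH^f_{\cF,\cM}-cS)+c\,\lambda(S)
\le1-c\,(k-\lambda(S)).
\end{equation}
Now \eqref{eq:Uniform} and \eqref{eq:Weights} yield the first
inequality. The second one holds because
$(k/3)^{a-1}\le(a-1)!\,e^{k/3}\le a!\,2^k$.
\end{proof}

The last line of the proof shows that the first bound exceeds the
second by a factor of at least $a\,(2e^{-1/3})^k>a\cdot1.43^k$. In the
next example, which is essentially~\cite[Example~4.3]{SW}, the first
bound is exact.

\begin{example}\label{ex:Sharp}
For $d\ge2$, let $\cF=\{e_1,\dots,e_d\}$ be the set of unit vectors,
let $\cM=\{e_i-e_j:i<j\}$, and let $f$ be uniform. Then $k=\binom d2$,
$a=1$, and $r_1=2$. All off-diagonal entries of $\cH^f_{\cF,\cM}$ are
$\frac1{2k}$, so this matrix acts on $W$ as multiplication by
$1-\frac d{2k}\ge0$. The spectral gap is therefore $\frac d{2k}$, which
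is the first bound of Theorem~\ref{t:Main}. The second bound is smaller
by the factor $2^k$.
\end{example}

The criterion for expansion in fixed
dimension~\cite[Corollary~5.10]{SW} follows with an explicit constant.

\begin{cor}\label{c:Expander}
Let $(\cF_i)_{i\ge1}$ be finite subsets of $\ZZ^d$, and let $\cM$ be an
augmenting Markov basis for each $\cF_i$, with augmentation length at
most $\dim(\cF_i)$. Suppose that the largest size $\ell_i$ of a ray in
$\cF_i$ satisfies $\ell_i^{\dim(\cF_i)}\le C\,|\cF_i|$ for a constant
$C$. Then for all $i$ and all positive mass functions $f$ on $\cM$,
\[
\lambda(\cH^f_{\cF_i,\cM})\le1-\frac{\min(f)}{C\,d\,|\cM|^{d-1}}.
\]
\end{cor}
\begin{proof}
In Theorem~\ref{t:Main}, we have $a\le d$ and
$r_1\cdots r_a\le\ell_i^{\dim(\cF_i)}\le C\,|\cF_i|$.
\end{proof}

\begin{remark}
If $\cF_i=(i\cdot P)\cap\ZZ^d$ for a lattice polytope $P$, then
$\ell_i=O(i)$, and $|\cF_i|=\Omega(i^{\dim(P)})$ by Ehrhart's theorem.
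The condition on the rays is then automatic, as observed
in~\cite[Corollary~5.11]{SW}.
\end{remark}

\section{Fibers of a fixed matrix}\label{s:Fibers}

Theorem~\ref{t:Main} applies to arbitrary finite sets. In this
supplementary section, we restrict to fibers and show that expansion
then requires no augmenting paths at all. Let $A$ be an integer matrix
with $d$ columns and $\ker_\ZZ(A)\cap\NN^d=\{0\}$. Its \emph{fibers}
are the non-empty sets $\{u\in\NN^d:Au=b\}$, and they are finite. Fix a
finite set $\cM\subset\ker_\ZZ(A)$ that is a Markov basis for every
fiber.

Gordan's lemma says that the non-negative integer solutions of a
homogeneous linear system with integer coefficients form a finitely
generated monoid. Thus we can choose generators
$(p_1,q_1),\dots,(p_N,q_N)$ of $\{(u,v)\in\NN^d\times\NN^d:Au=Av\}$.
Any two points $u,v$ of a fiber can be written as
\begin{equation}\label{eq:Pair}
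u=\sum_{j=1}^Nt_jp_j,\qquad v=\sum_{j=1}^Nt_jq_j,
\qquad t_1,\dots,t_N\in\NN.
\end{equation}
For each $j$, choose a path from $p_j$ to $q_j$ in their common fiber
with steps in $\pm\cM$, and let $D$ be the total length of these $N$
paths. Neither $N$ nor $D$ depends on $b$.

The existence of a uniform bound on the diameter
is~\cite[Theorem~3.15]{SW}. We keep the idea of scaling finitely many
paths from there, but do without the theorem of Seb\H{o} on short sums
of Graver elements, at the price of a different constant.

\begin{prop}\label{p:Diameter}
For every fiber $\cF$ of $A$, the diameter of $\cF^c(\cM)$ is at
most~$D$.
\end{prop}
\begin{proof}
In~\eqref{eq:Pair}, turn the summands $t_jp_j$ into $t_jq_j$ one after
another, by following the $j$th chosen path multiplied by $t_j$. Each
step is a multiple of a move and all summands stay non-negative, so we
never leave $\cF$.
\end{proof}

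The same decomposition shows that the difference set
$\cF-\cF:=\{u-v:u,v\in\cF\}$ of a fiber is small. The second half of
the next proof is Ruzsa's triangle inequality
(see~\cite[Chapter~2]{TV}).

\begin{lemma}\label{l:Differences}
Every fiber $\cF$ of $A$ satisfies $|\cF-\cF|\le4^N|\cF|$.
\end{lemma}
\begin{proof}
For $u,v\in\cF$ as in~\eqref{eq:Pair}, the point
$w:=\sum_j(\lfloor t_j/2\rfloor p_j+\lceil t_j/2\rceil q_j)$ lies in
$\cF$, and
\[
u+v=2w+\sum_{j:\ t_j\text{ odd}}(p_j-q_j).
\]
Hence $|\cF+\cF|\le2^N|\cF|$. Now fix for each $z\in\cF-\cF$ a
representation $z=u_z-v_z$ with $u_z,v_z\in\cF$. The map
$(z,x)\mapsto(u_z+x,v_z+x)$ from $(\cF-\cF)\times\cF$ to $(\cF+\cF)^2$
is injective, and so $|\cF-\cF|\cdot|\cF|\le4^N|\cF|^2$.
\end{proof}

We now use translates of one path for all pairs with the same
difference. This device comes from the pseudo-Poincar\'e inequality for
random walks on groups (see~\cite[Section~4.1]{SZ}).

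\begin{thm}\label{t:Fibers}
For every fiber $\cF$ of $A$ with at least two points and every
positive mass function $f$ on $\cM$,
\[
\lambda(\cH^f_{\cF,\cM})\le1-\frac{\min(f)}{2\cdot4^N D^2}.
\]
\end{thm}
\begin{proof}
The matrix $\cH_m$ averages over the rays along $m$, so it is an
orthogonal projection. Therefore $\cH^f_{\cF,\cM}$ is positive
semidefinite, and $\lambda:=\lambda(\cH^f_{\cF,\cM})$ is an eigenvalue
with a unit eigenvector $\varphi\in W$. With
$\psi_m:=\varphi-\cH_m\varphi$, we have
\[
1-\lambda=\sum_{m\in\cM}f(m)\langle\varphi,\psi_m\rangle
=\sum_{m\in\cM}f(m)\|\psi_m\|^2\ge\min(f)\,\delta^2,
\]
where $\delta:=\max_m\|\psi_m\|$.

Fix $z\in\cF-\cF$ and let $z^+,z^-\in\NN^d$ be its positive and
negative parts. Since $Az^+=Az^-$, Proposition~\ref{p:Diameter} gives
points $z^-=y_0,\dots,y_s=z^+$ in $\NN^d$ with $s\le D$, such that each
$y_j-y_{j-1}$ is a multiple of a move. Let
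$X:=\{x\in\NN^d:x+z^-\in\cF\}$. Then $X+y_j\subseteq\cF$ for all $j$,
so we can define $\varphi_j\in\RR^X$ by
$\varphi_j(x):=\varphi(x+y_j)$. If $y_j-y_{j-1}\in\ZZ m$, then
\[
\varphi_j(x)-\varphi_{j-1}(x)=\psi_m(x+y_j)-\psi_m(x+y_{j-1}),
\]
because $\cH_m\varphi$ is constant on the rays along $m$. Translations
are injective, and hence $\|\varphi_j-\varphi_{j-1}\|\le2\delta$. The
pairs $(u,v)\in\cF^2$ with $v-u=z$ are exactly the pairs
$(x+z^-,x+z^+)$ with $x\in X$, where $x$ is the coordinatewise minimum
of $u$ and $v$. It follows that
\[
\sum_{v-u=z}(\varphi(v)-\varphi(u))^2=\|\varphi_s-\varphi_0\|^2
\le4D^2\delta^2.
\]
Summing over $z$ and using Lemma~\ref{l:Differences}, we obtain
\[
2|\cF|=\sum_{u,v\in\cF}(\varphi(v)-\varphi(u))^2
\le4D^2\delta^2\cdot4^N|\cF|.
\]
Thus $\delta^2\ge1/(2\cdot4^ND^2)$, as required.
\end{proof}

A uniform spectral gap bounds the mixing time in total variation by
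$O(\log|\cF|)$, see~\cite[Chapter~12]{LPW}. Our argument leaves open
whether the logarithm is needed.

\begin{question}
For fixed $A$, $\cM$, and $f$, is the total variation mixing time of
$\cH^f_{\cF,\cM}$ bounded as $\cF$ ranges over the fibers of $A$?
\end{question}

\end{document}
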